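\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=2cm,nohead,left=2.7cm,right=2.7cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Stable Upper Bounds and Re-equilibration\\ after Population Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Yang's results on worker
exits and firm entries in many-to-many matching markets with contracts and
substitutable preferences. Re-equilibration commutes with restriction to the
surviving workers. The induced map between stability lattices preserves order,
joins, and the firm-optimal allocation, has a lattice as its image, and does
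not depend on the order of exits and entries. We derive these results from one
observation: a post-shock stable allocation that Blair-dominates the offers
made so far in the pre-shock market also dominates the next offer. The same
observation, applied to the trivial shock, shows that deferred acceptance and
the Tarski-type operator reach the same allocation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When workers retire or firms enter a labor market, a stable allocation may
cease to be stable, and firms with vacancies begin to make offers. Under
substitutable preferences, the stable allocations form a lattice both before
and after the change \citep{Blair1988}. The chain of offers defines a
re-equilibration map \(\Phi\) from the first lattice to the second.

\citet{Yang2023} determines the structure of this map. The central result of
that paper is a compatibility theorem: starting from a firm-quasi-stable
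allocation, it makes no difference to the post-shock outcome whether the old
market is allowed to settle before the shock arrives. It follows that \(\Phi\)
preserves joins, that its image is a lattice with known extreme elements, and
that a shock may be split into stages without affecting \(\Phi\).

This paper proves these results more simply, under the same assumptions. The
original proof compares trajectories. It shows that an operator \(T\) is
monotone, bounds deferred acceptance step by step by the iterates of \(T\),
proves that deferred acceptance can be restarted, and simulates a run in the
old market by a run in the new one. Join preservation then requires separate
results on joins of quasi-stable allocations, on their restrictions, and on the
limit of \(T\).

We compare upper bounds instead. Suppose that \(Z\) is stable \emph{after} the
shock and dominates, for the surviving workers, the offers made so far
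\emph{before} the shock. Then every contract of \(Z\) is still acceptable to
its worker. A firm that now makes an offer therefore wants that contract
alongside \(Z\). Since \(Z\) is not blocked, it dominates the new offer too.
This is Lemma~\ref{lem:key}. It says that re-equilibration in one market leaves
unchanged the set of stable upper bounds in every later market. Each outcome we
need to compare is the least element of such a set, so equality of the sets
gives equality of the outcomes.

The argument draws on three strands of the literature. First, the problem comes
from work on quasi-stability and vacancy chains
\citep{Sotomayor1996,Blum1997,Cantala2004}, and on operators that restore
stability within one market \citep{Wu2018,Bonifacio2024}.
Theorems~\ref{thm:DA}--\ref{thm:sequential} below reprove Theorems 3, 6--9, and
11 and Corollaries 3 and 4 of \citet{Yang2023}. We use no result of that paper,
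and we do not revisit its refinements under the law of aggregate demand.

Second, Lemma~\ref{lem:key} adapts the argument of \citet{Gale1962} that no
achievable partner is ever rejected. \citet{Danilov2021} use that argument,
with path-independent choice functions, to find least stable upper bounds in a
fixed market. For a process started from the empty allocation, our cross-market
conclusion is a form of the classical entry comparison
\citep{Crawford1991,Chambers2017}. Recording all offers made so far is the
cumulative-offer idea of \citet{Hatfield2005}.

Third, our notation comes from the fixed-point approach of \citet{Fleiner2003},
in the form based on determinants \citep{Janko2016} or desirability operators.
The closest short treatment is \citet{Danilov2025}. The operator \(H\), the
sets we call admissible, and the construction of least stable upper bounds and
joins from them are taken from that paper, and our preliminary
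Lemmas~\ref{lem:basic} and~\ref{lem:admissible} are essentially known from it
and from \citet{Yang2023}. Danilov and Shamkanov obtain minimality through an
order isomorphism between stable allocations and fixed points of \(H\), which
we do not need. Like \citet{Danilov2021}, they map old stable allocations to
new ones when one side's choice expands, and show that the other side gains.
They do not prove compatibility, join preservation, or sequential invariance.
Our contribution is to take the upper bound in the Gale--Shapley argument from
a different market, so that one lemma gives both the fixed-market and the
inter-market results.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:offers} proves the
lemma and applies it to deferred acceptance. Section~\ref{sec:map} deduces the
theorems on \(\Phi\), and Section~\ref{sec:conclusion} concludes. The Appendix
proves the elementary preliminaries.

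\section{Markets and Population Shocks}
\label{sec:model}

This section recalls the model and extends the Blair order to arbitrary sets of
contracts.

\subsection{Choice and Dominance}

Let \(W\), \(F\), and \(X\) be finite sets of workers, firms, and contracts.
Each contract involves one worker and one firm. For \(P\subseteq X\) and a set
\(A\) of agents, \(P_A\) consists of the contracts in \(P\) that involve a
member of \(A\). Agent \(i\) has strict preferences over sets of its own
contracts, and \(C_i(P)\) is its best subset of \(P_{\{i\}}\). For a set \(A\)
of agents on one side, put \(C_A(P):=\bigcup_{i\in A}C_i(P)\). We use three
properties:
\begin{align*}
&\text{substitutability:} && C_A(P')\cap P\subseteq C_A(P)
   \quad\text{if } P\subseteq P';\\
&\text{IRC:} && C_A(P)=C_A(P')
   \quad\text{if } C_A(P')\subseteq P\subseteq P';\\
&\text{path independence:} && C_A(P\cup P')=C_A(C_A(P)\cup P').
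\end{align*}
The first is assumed. The second, irrelevance of rejected contracts, holds
because agents maximize strict preferences. The third follows from these two,
since \(C_A(P\cup P')\subseteq C_A(P)\cup P'\subseteq P\cup P'\).

The contracts that \(A\) would accept in addition to \(P\) form the set
\[
\Gamma_A(P):=\{x\in X:x\in C_A(P\cup\{x\})\}.
\]
We say that \(P\) \emph{dominates} \(P'\) for \(A\), and write
\(P\succeq_A P'\), if \(C_A(P\cup P')=C_A(P)\). On sets with \(C_A(Y)=Y\), this
relation is antisymmetric and is the usual Blair order.

\begin{lemma}
\label{lem:basic}
Let \(A'\subseteq A\) be sets of agents on one side, and let
\(P,P'\subseteq X\).
\begin{enumerate}
\item[(i)] \(C_A(P)=P\cap\Gamma_A(P)\) and \(\Gamma_A(C_A(P))=\Gamma_A(P)\).
\item[(ii)] If \(P\subseteq P'\), then \(\Gamma_{A'}(P')\subseteq\Gamma_A(P)\).
\item[(iii)] \(P\succeq_A P'\) if and only if \(P'\cap\Gamma_A(P)\subseteq P\).
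\item[(iv)] \(\succeq_A\) is a preorder extending \(\supseteq\), and \(P\) and
\(C_A(P)\) dominate each other for \(A'\).
\end{enumerate}
\end{lemma}

By (iii), a set dominates a union exactly when it dominates each member of the
union.

\subsection{Stability and Firm-Quasi-Stability}

A \emph{market} is a pair \(M=(A,B)\) with \(A\subseteq W\) and
\(B\subseteq F\). Define
\[
D_M(P):=C_B(\Gamma_A(P)),
\]
the firms' demand among the contracts that workers would accept. We omit the
subscript \(M\) when only one market is involved.

\begin{definition}
An allocation \(Y\subseteq X\) is \emph{stable} in \(M\) if
\(C_A(Y)=C_B(Y)=Y\) and no nonempty \(N\subseteq X\setminus Y\) satisfies
\(N\subseteq C_A(Y\cup N)\cap C_B(Y\cup N)\). It is \emph{firm-quasi-stable} in
\(M\) if \(Y\subseteq D_M(Y)\). The sets of such allocations are denoted by
\(S_M\) and \(Q_M\), respectively, and are ordered by \(\succeq_A\).
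\end{definition}

\begin{proposition}
\label{prop:stable}
\(Y\in S_M\) if and only if \(Y=\Gamma_A(Y)\cap\Gamma_B(Y)\).
\end{proposition}

\citet{Yang2023} considers two ways of restoring stability from \(Y\in Q_M\).
The first iterates the operator \(T(Y):=C_A(D(Y))\). The second is
firm-proposing \emph{deferred acceptance}. It starts from \(Y^0=Y\) and
\(X^0=X_A\), and stops with outcome \(Y^t\) as soon as
\(C_B(X^t)\subseteq Y^t\). Until then, it picks any
\(x_{t+1}\in C_B(X^t)\setminus Y^t\), sets
\(Y^{t+1}=C_A(Y^t\cup\{x_{t+1}\})\), and obtains \(X^{t+1}\) from \(X^t\) by
deleting the rejected contracts \((Y^t\cup\{x_{t+1}\})\setminus Y^{t+1}\).
Contracts of firms outside \(B\) are ignored by \(C_B\) and play no role.

\subsection{Shocks}

A \emph{shock} \(M\to M'\) leads from \(M=(A,B)\) to a market \(M'=(A',B')\)
with \(A'\subseteq A\) and \(B\subseteq B'\). The trivial shock \(M'=M\) is
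allowed. In Yang's notation, \(M=(W,F')\) and \(M'=(W',F)\). The restriction of
an allocation to the surviving workers is \(\Pi(Y):=Y_{A'}\).

\begin{proposition}
\label{prop:polarity}
Let \(M\to M'\), \(Y\in S_M\), and \(Z\in S_{M'}\). Then \(Z\succeq_{A'}Y\) if
and only if \(Y\succeq_B Z\).
\end{proposition}

This is the polarity theorem of \citet{Yang2023}. We need it only for the
trivial shock, where it shows that the least stable allocation for workers is
the firm-optimal one.

\section{Offer Processes and Re-equilibration}
\label{sec:offers}

This section shows that re-equilibration preserves stable upper bounds, both in
the current market and after any shock.

\subsection{Admissible Sets}

Think of \(P\) as the set of offers made so far, of which workers hold
\(C_A(P)\). The contracts that firms are then willing to offer form the set
\[
H_M(P):=\Gamma_B(\Gamma_A(P)).
\]
Lemma~\ref{lem:basic}(i) gives \(D(P)=\Gamma_A(P)\cap H(P)\) and shows that
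\(D(P)\) and \(H(P)\) depend only on \(C_A(P)\). Two applications of
Lemma~\ref{lem:basic}(ii) give
\begin{equation}
\label{eq:monotone}
H_M(P)\subseteq H_{M'}(P')
\qquad\text{whenever } P\subseteq P' \text{ and } M\to M'.
\end{equation}
Call \(P\) \emph{admissible} in \(M\) if \(P\subseteq H_M(P)\). By
\eqref{eq:monotone}, any union of admissible sets is admissible, and an
admissible set remains admissible after a shock.

\begin{lemma}
\label{lem:admissible}
In every market \(M=(A,B)\):
\begin{enumerate}
\item[(i)] \(S_M\subseteq Q_M\), and each \(Y\in Q_M\) is admissible and
satisfies \(C_A(Y)=Y\);
\item[(ii)] if \(P\) is admissible, then \(C_A(P)\in Q_M\); if also
\(D(P)\subseteq P\), then \(C_A(P)\in S_M\).
\end{enumerate}
\end{lemma}

In particular, \(Q_M\) is a finite lattice with least element \(\emptyset\) and
join \(C_A(Y\cup Y')\).

\subsection{Preservation of Stable Upper Bounds}

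\begin{lemma}
\label{lem:key}
Let \(M\to M'\), \(Z\in S_{M'}\), and \(P\subseteq X\). If
\(Z\succeq_{A'}P\), then \(Z\succeq_{A'}H_M(P)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i) and (ii),
\(Z=C_{A'}(Z\cup P)\subseteq\Gamma_A(P)\). Applying Lemma~\ref{lem:basic}(ii)
to the firms gives \(H_M(P)\subseteq\Gamma_{B'}(Z)\). Hence
\(H_M(P)\cap\Gamma_{A'}(Z)\subseteq Z\) by Proposition~\ref{prop:stable}, and
Lemma~\ref{lem:basic}(iii) gives the claim.
\end{proof}

\begin{definition}
An \emph{offer process} in \(M\) from an admissible set \(P\) is a chain
\(P=P^0\subseteq\dots\subseteq P^n\) such that
\(P^{t+1}\setminus P^t\subseteq H(P^t)\) for \(t<n\) and
\(D(P^n)\subseteq P^n\). Its \emph{outcome} is \(C_A(P^n)\).
\end{definition}

Such a process always exists. By \eqref{eq:monotone}, the sets \(H^t(P)\)
increase until they reach some \(P^n\) with
\(D(P^n)\subseteq H(P^n)=P^n\).

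\begin{theorem}
\label{thm:bounds}
Let \(P\) be admissible in \(M\). All offer processes from \(P\) have the same
outcome \(\sigma_M(P)\), the least element of \(S_M\) that dominates \(P\) for
\(A\). Moreover, for every shock \(M\to M'\) and every \(Z\in S_{M'}\),
\begin{equation}
\label{eq:bounds}
Z\succeq_{A'}\sigma_M(P)\quad\Longleftrightarrow\quad Z\succeq_{A'}P.
\end{equation}
\end{theorem}

\begin{proof}
Take an offer process with outcome \(Y\). By induction and
\eqref{eq:monotone}, \(P^{t+1}\subseteq H_M(P^t)\subseteq H_M(P^{t+1})\). Thus
\(P^n\) is admissible, and \(Y\in S_M\) by Lemma~\ref{lem:admissible}(ii).

Since \(P^t\subseteq P^{t+1}\subseteq H_M(P^t)\), Lemma~\ref{lem:key} shows
that \(Z\succeq_{A'}P^t\) if and only if \(Z\succeq_{A'}P^{t+1}\). By
Lemma~\ref{lem:basic}(iv), \(Z\succeq_{A'}P^n\) if and only if
\(Z\succeq_{A'}Y\). This proves \eqref{eq:bounds} with \(Y\) in place of
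\(\sigma_M(P)\). For the trivial shock, it says that \(Y\) is the least stable
allocation dominating \(P\), so \(Y\) does not depend on the process.
\end{proof}

\begin{corollary}
\label{cor:unions}
The set \(S_M\) is a nonempty finite lattice. For every family \(\mathcal P\)
of admissible sets, including the empty family,
\[
\sigma_M\Bigl(\bigcup\mathcal P\Bigr)=\bigvee_{P\in\mathcal P}\sigma_M(P),
\]
where the join is taken in \(S_M\).
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:bounds}, a stable allocation dominates
\(\sigma_M(\bigcup\mathcal P)\) exactly when it dominates every
\(P\in\mathcal P\), that is, every \(\sigma_M(P)\). This proves the formula.
Since \(\sigma_M\) fixes stable allocations, every subset of \(S_M\) has a
join. The meet of two elements is the join of their common lower bounds.
\end{proof}

\subsection{The Operator and Deferred Acceptance}

Both adjustment procedures of Section~\ref{sec:model} are offer processes.

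\begin{theorem}
\label{thm:DA}
The operator \(T\) is a monotone map of \(Q_M\) into itself. For every
\(Y\in Q_M\), the iterates \(T^t(Y)\) are eventually constant, with limit
\(T^*_M(Y)=\sigma_M(Y)\). Every run of deferred acceptance from \(Y\) stops at
this same allocation.
\end{theorem}

\begin{proof}
For admissible \(P\), Lemma~\ref{lem:basic}(i) and (ii) give
\[
C_A(H(P))\subseteq H(P)\cap\Gamma_A(P)=D(P)\subseteq H(P).
\]
By IRC, \(C_A(H(P))=C_A(D(P))=T(C_A(P))\). Hence \(T^t(Y)=C_A(H^t(Y))\) for all
\(t\). These allocations lie in \(Q_M\) by Lemma~\ref{lem:admissible}(ii) and
end at \(\sigma_M(Y)\) by Theorem~\ref{thm:bounds}. If \(Y\succeq_A Y'\) in
\(Q_M\), then \(H(Y')\subseteq H(Y\cup Y')=H(Y)\), so \(T(Y)\succeq_A T(Y')\)
by Lemma~\ref{lem:basic}(iv).

For a run of deferred acceptance, put \(P^t=Y\cup\{x_1,\dots,x_t\}\). Path
independence gives \(Y^t=C_A(P^t)\). By induction, the deleted contracts are
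exactly the offers no longer held: \(X^t=X_A\setminus(P^t\setminus Y^t)\).
Therefore \(x_{t+1}\notin P^t\), so the run stops. Also
\(\Gamma_A(P^t)\subseteq X^t\), by Lemma~\ref{lem:basic}(i), and so
\[
x_{t+1}\in C_B(X^t)\subseteq\Gamma_B(X^t)\subseteq H(P^t).
\]
At the final step \(n\), we have
\(C_B(X^n)\subseteq Y^n\subseteq\Gamma_A(P^n)\subseteq X^n\), and IRC gives
\(D(P^n)=C_B(X^n)\subseteq P^n\). Thus \((P^t)\) is an offer process, and
\(Y^n=\sigma_M(Y)\).
\end{proof}

\section{The Map between Stability Lattices}
\label{sec:map}

Fix a shock \(M\to M'\). Each \(Y\in Q_M\) is admissible in \(M\), hence in
\(M'\), and \(C_A(Y)=Y\) gives \(\Pi(Y)=C_{A'}(Y)\). So \(\Pi(Y)\in Q_{M'}\) by
Lemma~\ref{lem:admissible}(ii), and the following definition makes sense.

\begin{definition}
The \emph{re-equilibration map} \(\Phi:S_M\to S_{M'}\) is given by
\(\Phi(Y):=T^*_{M'}(\Pi(Y))\).
\end{definition}

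By Lemma~\ref{lem:basic}(iv), \(Y\) and \(\Pi(Y)\) have the same upper bounds
for \(A'\). Theorems~\ref{thm:bounds} and~\ref{thm:DA} therefore give
\begin{equation}
\label{eq:Phi}
T^*_{M'}(\Pi(Y))=\sigma_{M'}(Y)\qquad\text{for every }Y\in Q_M.
\end{equation}
In particular, \(\Phi\) is the restriction of \(\sigma_{M'}\) to \(S_M\).

\subsection{Compatibility}

\begin{theorem}
\label{thm:compatibility}
For every set \(P\) admissible in \(M\), \(\Phi(\sigma_M(P))=\sigma_{M'}(P)\).
In particular,
\[
\Phi\bigl(T^*_M(Y)\bigr)=T^*_{M'}\bigl(\Pi(Y)\bigr)
\qquad\text{for every }Y\in Q_M.
\]
\end{theorem}

\begin{proof}
The allocations \(\Phi(\sigma_M(P))\) and \(\sigma_{M'}(P)\) are the least
elements of \(S_{M'}\) that dominate \(\sigma_M(P)\) and \(P\), respectively.
By \eqref{eq:bounds}, these two sets have the same upper bounds in \(S_{M'}\).
For the second claim, take \(P=Y\) and use \eqref{eq:Phi}.
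\end{proof}

\subsection{Joins and the Reachable Lattice}

The \emph{reachable set} is \(\mathcal I:=\Phi(S_M)\).

\begin{theorem}
\label{thm:lattice}
The map \(\Phi\) preserves order and joins, and sends the firm-optimal stable
allocation of \(M\) to that of \(M'\). Under \(\succeq_{A'}\), the set
\(\mathcal I\) is a finite lattice whose joins are those of \(S_{M'}\). Its
least element is the firm-optimal stable allocation of \(M'\), and its greatest
element is the image of the worker-optimal stable allocation of \(M\).
\end{theorem}

\begin{proof}
Let \(\mathcal Y\subseteq S_M\). Corollary~\ref{cor:unions} in \(M\),
Theorem~\ref{thm:compatibility}, and Corollary~\ref{cor:unions} in \(M'\) give,
in turn,
\[
\Phi\Bigl(\bigvee\mathcal Y\Bigr)
=\Phi\Bigl(\sigma_M\Bigl(\bigcup\mathcal Y\Bigr)\Bigr)
=\sigma_{M'}\Bigl(\bigcup\mathcal Y\Bigr)
=\bigvee_{Y\in\mathcal Y}\Phi(Y).
\]
Thus \(\Phi\) preserves all joins, and hence order. Every subset of
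\(\mathcal I\) has its join in \(\mathcal I\), so \(\mathcal I\) is a finite
lattice. The case \(\mathcal Y=\emptyset\) shows that \(\Phi\) maps the least
element of \(S_M\) to the least element of \(S_{M'}\). These are the
firm-optimal allocations, by Proposition~\ref{prop:polarity}. The case
\(\mathcal Y=S_M\) identifies the greatest element of \(\mathcal I\).
\end{proof}

\subsection{Shocks in Stages}

\begin{theorem}
\label{thm:sequential}
Let \(M\to\tilde M\to M'\) be shocks with re-equilibration maps \(\Phi_1\) and
\(\Phi_2\). Then \(\Phi=\Phi_2\circ\Phi_1\).
\end{theorem}

\begin{proof}
Each \(Y\in S_M\) is admissible in \(\tilde M\). By \eqref{eq:Phi} and
Theorem~\ref{thm:compatibility} for the second shock,
\(\Phi_2(\Phi_1(Y))=\Phi_2(\sigma_{\tilde M}(Y))=\sigma_{M'}(Y)=\Phi(Y)\).
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The results on \(\Phi\) all express the equivalence \eqref{eq:bounds}. With the
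trivial shock, it identifies the outcome of re-equilibration. With a general
shock, it gives compatibility. Applied to a union of stable allocations it
gives join preservation, and applied to the empty set it gives the lower end of
the reachable lattice.

The proofs use the shock only through the inclusions
\(C_{A'}(P)\subseteq C_A(P)\) and \(C_B(P)\subseteq C_{B'}(P)\), once \(\Pi\) is
read as \(C_{A'}\). They therefore apply to any change of path-independent
choice functions under which workers choose less and firms choose more. This
includes the firm-side choice expansions of \citet{Chambers2017} and
\citet{Danilov2025}, such as a new position at an incumbent firm with
responsive preferences.

\appendix

\section{Proofs of the Preliminary Results}
\label{app:proofs}

\subsection{Results of Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
In (i), the first identity follows from the definition of \(\Gamma_A\) and the
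second from path independence. Part (ii) follows from
\(C_{A'}(P'\cup\{x\})\subseteq C_A(P'\cup\{x\})\) and substitutability.

For (iii), if \(P\succeq_A P'\), then \(\Gamma_A(P)=\Gamma_A(P\cup P')\) by
(i), so \(P'\cap\Gamma_A(P)\subseteq C_A(P\cup P')\subseteq P\). Conversely, if
\(P'\cap\Gamma_A(P)\subseteq P\), then (i) and (ii) give
\(C_A(P\cup P')\subseteq(P\cup P')\cap\Gamma_A(P)\subseteq P\), and IRC gives
\(P\succeq_A P'\).

For (iv), a set clearly dominates its subsets. If
\(P\succeq_A P'\succeq_A P''\), path independence gives
\(C_A(P\cup P'')=C_A(P\cup P'\cup P'')=C_A(P\cup P')=C_A(P)\). Finally,
\(C_{A'}(P)\subseteq C_A(P)\subseteq P\), so \(C_A(P)\succeq_{A'}P\) by IRC.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Put \(E=\Gamma_A(Y)\cap\Gamma_B(Y)\). By Lemma~\ref{lem:basic}(i),
\(C_A(Y)=C_B(Y)=Y\) is equivalent to \(Y\subseteq E\). Every blocking set \(N\)
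lies in \(E\setminus Y\) by substitutability, and every contract in
\(E\setminus Y\) blocks on its own.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polarity}]
If \(Z\succeq_{A'}Y\), then \(Z=C_{A'}(Z\cup Y)\subseteq\Gamma_A(Y)\). Hence
\(Z\cap\Gamma_B(Y)\subseteq Y\) by Proposition~\ref{prop:stable}, and
\(Y\succeq_B Z\) by Lemma~\ref{lem:basic}(iii). If \(Y\succeq_B Z\), then in
the same way \(Y\subseteq\Gamma_{B'}(Z)\) and
\(Y\cap\Gamma_{A'}(Z)\subseteq Z\), so \(Z\succeq_{A'}Y\).
\end{proof}

\subsection{Results of Section~\ref{sec:offers}}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
(i) Let \(Y\in S_M\). Proposition~\ref{prop:stable} and
Lemma~\ref{lem:basic}(iii) give \(Y\subseteq\Gamma_A(Y)\) and
\(Y\succeq_B\Gamma_A(Y)\), so \(D(Y)=C_B(Y)=Y\). For any \(Y\in Q_M\), the
inclusion \(Y\subseteq\Gamma_A(Y)\cap H(Y)\) shows that \(C_A(Y)=Y\) and that
\(Y\) is admissible.

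(ii) Put \(Y=C_A(P)\) and \(G=\Gamma_A(P)=\Gamma_A(Y)\). Then
\(Y=G\cap P\subseteq G\cap H(P)=D(P)=D(Y)\), so \(Y\in Q_M\). If
\(D(P)\subseteq P\), the inclusion is an equality and \(Y=C_B(G)\).
Lemma~\ref{lem:basic}(i) then gives
\(\Gamma_A(Y)\cap\Gamma_B(Y)=G\cap\Gamma_B(G)=Y\), so \(Y\) is stable.
\end{proof}

\end{document}
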